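\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Elementary estimates for the quenching time and the quenching set
of a parabolic MEMS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The equation $u_t-\Delta u=\lam f(x)(1-u)^{-2}$, with zero initial
and boundary data, describes a membrane in an electrostatic MEMS device.
Ghoussoub and Guo estimated its quenching time in terms of the voltage $\lam$,
and showed that for large $\lam$ the profile $f$ is almost maximal at quenching
points. We prove these large-voltage estimates by the maximum principle, without
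similarity variables or energy estimates. The proof works in every dimension and
needs neither symmetry nor compactness of the quenching set. It also shows that
quenching never occurs on the boundary. Short proofs of the estimates near the
pull-in voltage are included.
\end{abstract}

\section{Introduction}

In a basic electrostatic Micro-Electromechanical System (MEMS), a voltage pulls a
clamped elastic membrane towards a rigid plate. If the voltage is high enough,
the two touch. When damping dominates inertia, the deflection $u$ of the membrane
solves (see \cite{GPW})
$$
u_t-\Delta u=\frac{\lam f(x)}{(1-u)^2}\ \text{ in }\Omega,\qquad
u=0\ \text{ on }\partial\Omega,\qquad u(\cdot,0)=0. \eqno{(P)_\lam}
$$
Here $\Omega\subset\R^N$ is a smooth bounded domain, $\lam>0$ measures the
voltage, and the permittivity profile satisfies throughout
\begin{equation}\label{f}
f\in C^\alpha(\bar\Omega)\ \text{ for some }\alpha\in(0,1],\qquad
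0\le f\le1,\qquad M:=\max_{\bar\Omega}f>0 .
\end{equation}
The pull-in voltage $\lam^*\in(0,\infty)$ is the supremum of those $\lam$ for
which the stationary problem
$$
-\Delta w=\frac{\lam f(x)}{(1-w)^2},\quad 0<w<1\ \text{ in }\Omega,\qquad
w=0\ \text{ on }\partial\Omega \eqno{(S)_\lam}
$$
has a classical solution \cite{GG1}.

\medskip
\noindent{\bf Definition 1.1.} {\em The quenching time $T\le\infty$ is the maximal
existence time of the classical solution $u<1$ of $(P)_\lam$. If $T<\infty$, we
call $a\in\bar\Omega$ a quenching point when $u(x_n,t_n)\to1$ along some sequence
$(x_n,t_n)\to(a,T)$. These points form the quenching set $K$.}
\medskip

The main theorem of Ghoussoub and Guo \cite[Lemma 3.1 and Theorem 3.3]{GG} tells
when and where the membrane quenches at high voltage.

\medskip
\noindent{\bf Theorem A (\cite{GG}).} {\em For sufficiently large $\lam$,
\begin{equation}\label{time}
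\frac1{3\lam M}\le T\le\frac1{3\lam M}+C\lam^{-\frac{2+2\alpha}{2+\alpha}} .
\end{equation}
Suppose also that $K$ is compact in $\Omega$, and let $a\in K$. If $N=1$, or if
$\Omega$ is a ball centered at $a$ and $f$ is radial, then}
\begin{equation}\label{place}
M^{1/3}-f(a)^{1/3}\le C\lam^{-\frac{\alpha}{2+\alpha}} .
\end{equation}

Their proof of \eqref{place} follows Cort\'azar, Elgueta and Rossi \cite{CER}. It
estimates a localized Gaussian energy in similarity variables, and it relies on
the quenching rate and the convergence to a self-similar profile from \cite{G}.
The restriction to $N=1$ or to radial solutions comes from that convergence
theorem.

Our purpose is to give a direct proof which uses none of these tools. In Section 3
we obtain the following.

\begin{itemize}
\item There are $C$ and $\lam_0$, depending only on $f$ and $\Omega$, such that
\eqref{time} and \eqref{place} hold for all $\lam>\lam_0$ and all $a\in K$, with
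no hypothesis of compactness, dimension or symmetry (Theorem \ref{main}).
\item For every $\lam>\lam^*$, the set $K$ is compact in $\Omega$
(Corollary \ref{compact}).
\end{itemize}

The argument consists of explicit barriers and one auxiliary function,
\begin{equation}\label{Jintro}
J=\tau u_t+(1-u)-\frac{h(t)}{(1-u)^2},
\end{equation}
where $\tau>0$ is a constant and $h$ is affine. This is a variant of the function
$u_t-\eps(1-u)^{-2}$ of Friedman and McLeod \cite{FM}, adapted to quenching by
J.-S.~Guo \cite{JG}. The classical function is negative on $\partial\Omega$, which
is why compactness of $K$ is usually assumed.

The closest earlier work is that of Guo and Souplet \cite{GS} and of Esteve and
Souplet \cite{ES1,ES2}. By building a spatial cut-off into the classical function,
they proved the rate
$1-u\ge\gamma\,{\rm dist}(x,\partial\Omega)(T-t)^{1/3}$, and then excluded
quenching where $f$ vanishes or is suitably small. We borrow their plan of
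following a rate estimate by a local barrier, and our barrier \eqref{q} is modeled
on one in \cite{GS}. The new point is that \eqref{Jintro} needs no cut-off: the
term $1-u$ corrects the sign on the boundary, and the decrease of $h$ absorbs the
resulting error. The rate then holds up to the boundary and uniformly for large
$\lam$. Compactness of $K$ is stated as an open problem in \cite{GS,ES1}, and we
know of no earlier solution. Comparison methods were also used by Fujishima and
Ishige \cite{FI} to locate blow-up points under small diffusion.

Section 2 treats the remaining results of \cite{GG}, and is not needed for the
proof of Theorem A. Let $w^*$ be the extremal solution, that is, the limit of the
minimal solutions of $(S)_\lam$ as $\lam\uparrow\lam^*$. It is called regular if
it is a classical solution of $(S)_{\lam^*}$, which is always so for $N\le7$. In
that case the operator
$$
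L=-\Delta-\frac{2\lam^*f}{(1-w^*)^3}
$$
has first Dirichlet eigenvalue zero \cite{GG1}. We denote its positive
$L^2$-normalized eigenfunction by $\phi$.

\begin{itemize}
\item $T<\infty$ for every $\lam>\lam^*$ (Theorem \ref{finite}).
\item If $w^*$ is regular and $\int_\Omega\phi/f<\infty$, then $T$ has the exact
order $(\lam-\lam^*)^{-1/2}$ as $\lam\downarrow\lam^*$ (Theorems \ref{lower} and
\ref{upper}).
\end{itemize}

Our upper constant is smaller than that of \cite{GG}. The lower constant printed
there has a misplaced factor and cannot hold on all domains, so we prove the
corrected bound (see Remark \ref{misprint}).

We write $H=\partial_t-\Delta$, and use freely the comparison principle, Hopf's
lemma and linear regularity theory. In particular, $u_t$ solves
$Hu_t=2\lam f(1-u)^{-3}u_t$ with initial value $\lam f$ and boundary value $0$.
Hence $u_t>0$ in $\Omega\times(0,T)$.

\section{Quenching time above the pull-in voltage}

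In this section $g(s)=(1-s)^{-2}$ and $\delta=\lam-\lam^*>0$. As in
\cite{BCMR,GG}, we first turn a global solution into a supersolution for a smaller
voltage. Since $u<1$, multiplication by a constant is enough.

\begin{thm}\label{finite}
If $\lam>\lam^*$, then $T<\infty$.
\end{thm}

\begin{proof}
Suppose that $T=\infty$, and fix $\theta\in(\lam^*/\lam,1)$. Then
$H(\theta u)=\theta\lam fg(u)\ge\theta\lam fg(\theta u)$, so the solution of
$(P)_{\theta\lam}$ stays below $\theta u<\theta$. It is therefore global, with
bounded right-hand side. Being increasing in $t$, it converges to a classical
solution of $(S)_{\theta\lam}$. This is impossible, as $\theta\lam>\lam^*$.
\end{proof}

\subsection{Two-sided estimates of the quenching time}

The lower bound comes from an expansion along $\phi$, an idea due to Lacey
\cite{L} and used in \cite{GG}. A single supersolution will do.

\begin{thm}\label{lower}
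If $w^*$ is regular, then for $\lam>\lam^*$ close to $\lam^*$,
\begin{equation}\label{low}
T\ge\Big(12\lam^*\sup_\Omega\frac{f\phi}{(1-w^*)^4}
\int_\Omega\frac{f\phi}{(1-w^*)^2}\,dx\Big)^{-1/2}(\lam-\lam^*)^{-1/2}.
\end{equation}
\end{thm}

\begin{proof}
Put $\omega=1-w^*$, $A=\int_\Omega f\phi\,\omega^{-2}$ and
$B=3\lam^*\sup_\Omega f\phi\,\omega^{-4}$. The right-hand side of \eqref{low} is
$t_1=(4AB\delta)^{-1/2}$. Since $f\omega^{-2}-A\phi$ is orthogonal to $\phi$, there
is $\chi\in C^2(\bar\Omega)$ with $L\chi=f\omega^{-2}-A\phi$ and $\chi=0$ on
$\partial\Omega$. For $0\le t\le t_1$ set
$$
s=A\delta(2t-t_1),\qquad z=s\phi+\delta\chi,\qquad U=w^*+z ,
$$
so that $Bs^2\le A\delta/4$. Hopf's lemma gives $|\chi|\le C\phi$ and
$\phi\le Cw^*$. Thus $|z|\le C\delta^{1/2}\phi$, and $0\le U<1$ for small $\delta$.
By direct computation and Taylor's formula,
\begin{align*}
HU&=\lam f\omega^{-2}+2\lam^*f\omega^{-3}z+A\delta\phi,\\
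\lam fg(U)&\le\lam f\omega^{-2}+2\lam^*f\omega^{-3}z+Bs^2\phi+C\delta^{3/2}\phi .
\end{align*}
For small $\delta$, then, $U$ is a supersolution of $(P)_\lam$ on $[0,t_1]$, and
$T\ge t_1$.
\end{proof}

\begin{rem}\label{misprint}
Since $f\le1$, the constant in \eqref{low} is at least
$$
\Big(12\lam^*\,\sup\phi\;\sup\frac f{\omega^{4}}\int_\Omega\frac\phi{\omega^{2}}\Big)^{-1/2}.
$$
This is the constant of \cite[Theorem 2.2]{GG}, except that $\sup\phi$ is printed
there in place of its reciprocal. The subsolution in that proof requires
$K_2=1/(K_1\sup\phi)$ instead of $K_2=\sup\phi/K_1$, which leads to the constant
above. The printed form fails by scaling. Replacing $\Omega$, $f$, $\lam$ by
$R\Omega$, $f(\cdot/R)$, $\lam/R^2$ multiplies $T$ by $R^2$ and the printed bound
by $R^{2-N/2}$. For $f\equiv1$, $N\le7$ and small $R$, this contradicts the next
theorem.
\end{rem}

For the upper bound we average $u$ in time, and obtain an approximate
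supersolution of $(S)_\lam$.

\begin{thm}\label{upper}
If $w^*$ is regular and $\int_\Omega\phi/f<\infty$, then for all $\lam>\lam^*$,
\begin{equation}\label{up}
T\le\frac\pi{\sqrt6}\Big(\frac{\int_\Omega\phi/f\,dx}{\lam\int_\Omega\phi f\,dx}\Big)^{1/2}
(\lam-\lam^*)^{-1/2}.
\end{equation}
\end{thm}

This implies \cite[Theorem 2.3]{GG}, because $\pi/\sqrt6<\sqrt3\pi/4$,
$\lam>\lam^*$, and the normalization of $\phi$ is immaterial.

\begin{proof}
Let $0<t_0<t_0+\ell<T$. Write $\langle\cdot\rangle$ for the mean over
$[t_0,t_0+\ell]$ with density $\rho=\frac2\ell\sin^2\frac{\pi(t-t_0)}\ell$, and
note that $\int\rho'^2/\rho=4\pi^2/\ell^2$. Set
$$
p=\sqrt u,\qquad P=\langle p\rangle,\qquad U=P^2,\qquad
\sigma=\langle(p-P)^2\rangle^{1/2}.
$$
On this time interval $u$ is comparable to ${\rm dist}(x,\partial\Omega)$. So
$\nabla U=P\langle\nabla u/p\rangle$ is bounded, and
$U\in C^2(\Omega)\cap H_0^1(\Omega)$. The Cauchy--Schwarz inequality gives
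$$
\Delta U-P\Big\langle\frac{\Delta u}p\Big\rangle
=2|\nabla P|^2-2P\Big\langle\frac{|\nabla p|^2}p\Big\rangle\le0,\qquad
\langle p_t\rangle=-\int\rho'(p-P)\,dt\le\frac{2\pi\sigma}\ell .
$$
Hence $-\Delta U\ge\lam fP\langle k(p)\rangle-4\pi P\sigma/\ell$, where
$$
k(p)=g(p^2)/p=p^{-1}+2p+3p^3+4p^5+5p^7+\cdots .
$$
Every term is convex. Expanding the first five about $P$ shows that
$k(p)-k(P)-k'(P)(p-P)$ is at least $P(p-P)^2$ times
$$
\frac1{pP^3}+\frac{3p}P+6+16U+30U^2\ \ge\ \frac{2\sqrt3}U+28U+\frac{24}5\ \ge\ 24 .
$$
Here we used $30U^2\ge12U-\frac65$ and, twice, the inequality of arithmetic and
geometric means. Since $Pk(P)=g(U)$, we obtain, wherever $f>0$,
\begin{equation}\label{avg}
-\Delta U\ge\lam fg(U)+24\lam f(P\sigma)^2-\frac{4\pi}\ell P\sigma
\ge\lam fg(U)-\frac{\pi^2}{6\lam\ell^2f}.
\end{equation}
By hypothesis $f>0$ almost everywhere. As $g$ is convex and $g(U)\ge1$, it follows
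that $L(U-w^*)\ge\delta f-\pi^2/(6\lam\ell^2f)$ almost everywhere. Test this with
$(\phi-\frac1n)_+$, which tends to $\phi$ in $H^1_0(\Omega)$. Since $L\phi=0$, we
get
$$
\delta\int_\Omega\phi f\,dx\le\frac{\pi^2}{6\lam\ell^2}\int_\Omega\frac\phi f\,dx .
$$
Letting $\ell\uparrow T$ proves \eqref{up}.
\end{proof}

\section{Quenching time and location for large $\lam$}

We multiply lengths by $\sqrt{3\lam M}$ and times by $3\lam M$, keeping the name
$u$ for the solution. The domain, profile and quenching time become
$$
D=\sqrt{3\lam M}\,\Omega,\qquad F(x)=\frac1Mf\Big(\frac x{\sqrt{3\lam M}}\Big),
\qquad S=3\lam MT .
$$
The gap $v=1-u$ equals $1$ on the parabolic boundary of $D\times(0,S)$, and
\begin{equation}\label{eq}
Hv=-\frac F{3v^2},\qquad Hu_t=\frac{2F}{3v^3}\,u_t,\qquad u_t(\cdot,0)=\frac F3 .
\end{equation}
Moreover $\max F=1$ and, for some $C_0=C_0(f)>0$,
\begin{equation}\label{holder}
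|F(x)-F(y)|\le\kappa|x-y|^\alpha\le\kappa(1+|x-y|^2),\qquad
\kappa:=C_0\lam^{-\alpha/2}.
\end{equation}
Let $d(x)={\rm dist}(x,\partial D)$. Put $\eps=\kappa$ if $f$ attains the value $M$
inside $\Omega$, and $\eps=\kappa^{2/(2+\alpha)}$ otherwise. In both cases
$\kappa\le\eps\le C\lam^{-\alpha/(2+\alpha)}$ for large $\lam$. The constants $C$,
and the meaning of ``large'', depend only on $f$ and $\Omega$.

We start with the quenching time.

\begin{lem}\label{lemtime}
For large $\lam$ we have $1\le S\le1+C\eps$, and $v^3\ge1-t$ for $t<1$.
\end{lem}

\begin{proof}
The function $(1-t)^{1/3}$ is a subsolution of the equation for $v$. This gives
$v^3\ge1-t$ and $S\ge1$.

There is $y\in D$ with $F(y)\ge1-\eps$ and $d(y)\ge\eps^{-1/2}$. Indeed, as
$\eps^{-1/2}=o(\sqrt\lam)$, we can take the image of an interior maximum point of
$f$ if there is one. Otherwise we move from a boundary maximum point of $F$ a
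distance $\eps^{-1/2}$ along the inner normal, which lowers $F$ by at most
$\kappa\eps^{-\alpha/2}=\eps$. The polynomial
$$
Z=t\big(1-2\eps-\eps|x-y|^2-N\eps t\big)
$$
is nonpositive on the parabolic boundary. By \eqref{holder} and \eqref{eq},
$$
HZ=1-2\eps-\eps|x-y|^2\le F\le F+6v|\nabla v|^2=H(1-v^3).
$$
Hence $Z\le1-v^3<1$. At $x=y$ this reads $t(1-2\eps-N\eps t)<1$ for all $t<S$.
For small $\eps$ it fails at $t=2$. So $S\le2$, and then
$S\,(1-(2N+2)\eps)\le1$.
\end{proof}

The next lemma is the key step. It holds for any $\lam$ with $S<\infty$.

\begin{lem}\label{lemJ}
Let $\tau\ge1$ and $0<t_0<S\le t_0+\frac58$. If
\begin{equation}\label{start}
v^3+\tau v^2u_t\ge\tfrac34\quad\text{in $D$ at time }t_0,
\end{equation}
then
\begin{equation}\label{rate}
v^3\ge\frac{S-t}{8\tau}\quad\text{in }\bar D\times[t_0,S).
\end{equation}
\end{lem}

\begin{proof}
Let $h(t)=\frac34-(t-t_0)\in[\frac18,\frac34]$ and $J=\tau u_t+v-hv^{-2}$. With
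$c=2F/(3v^3)$, equations \eqref{eq} give
$$
(H-c)u_t=0,\qquad (H-c)v=-Fv^{-2},\qquad (H-c)v^{-2}=-6v^{-4}|\nabla v|^2 .
$$
Since $h'=-1$, we find
$$
(H-c)J=(1-F)v^{-2}+6hv^{-4}|\nabla v|^2\ge0 .
$$
Also $J\ge0$ at $t=t_0$, $J=1-h>0$ on $\partial D$, and $c$ is bounded on
$D\times[t_0,t_1]$ for each $t_1<S$. By the maximum principle, $J\ge0$. Multiplying
by $v^2$ yields $v^3-\frac\tau3(v^3)_t\ge\frac18$, that is,
$$
-\big(e^{-3t/\tau}v^3\big)_t\ge\frac3{8\tau}e^{-3t/\tau}.
$$
Integration over $(t,S)$ gives $8v^3\ge1-e^{-3(S-t)/\tau}$. Finally,
$1-e^{-3s}\ge s$ for $0\le s\le\frac58$.
\end{proof}

We check \eqref{start} at time $\frac12$, when the equation is still far from
singular.

\begin{lem}\label{lemstart}
For large $\lam$, \eqref{start} holds with $t_0=\frac12$ and some
$\tau=\tau(N)\ge1$.
\end{lem}

\begin{proof}
Where $u\le\frac1{12}$ we have $v^3\ge1-3u\ge\frac34$. So fix $y\in D$ with
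$u(y,\frac12)>\frac1{12}$. For $t\le\frac12$, Lemma \ref{lemtime} gives
$v^2\ge v^3\ge\frac12$, and hence $Hu\le F\le1$. It suffices to show that
$\tau u_t(y,\frac12)\ge1$.

First, $F$ is not small near $y$. By \eqref{holder} and comparison,
$$
u\le t\big(F(y)+\kappa+\kappa|x-y|^2+N\kappa t\big)\quad\text{for }t\le\tfrac12 .
$$
Thus $F(y)\ge\frac16-C\kappa$, and $F\ge\frac17$ on $D\cap B(y,1)$ for large
$\lam$.

Second, $y$ is not close to $\partial D$. For large $\lam$, an exterior unit ball
$B(z,1)$ touches $\partial D$ at a point nearest to $y$. The function
$b=2^{N+2}(1-|x-z|^{-N})$ satisfies $b\ge0$ and $-\Delta b\ge1$ in $D\cap B(z,2)$,
and $b\ge1$ on $\partial B(z,2)$. So $u\le b$ in $D\cap B(z,2)$ for
$t\le\frac12$. If $d(y)<1$, this gives $\frac1{12}<b(y)\le2^{N+2}N\,d(y)$. In any
case $d(y)>r:=(12N\,2^{N+2})^{-1}$.

Let $\mu$ and $\zeta$ be the first Dirichlet eigenvalue and eigenfunction of
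$-\Delta$ in $B(y,r)$, with $\zeta(y)=\max\zeta=1$. In this ball $u_t\ge0$,
$Hu_t\ge0$ and $u_t(\cdot,0)\ge\frac1{21}$. Therefore
$u_t\ge e^{-\mu t}\zeta/21$, and we may take $\tau=21e^{\mu/2}$.
\end{proof}

We can now prove Theorem A, without its additional hypotheses.

\begin{thm}\label{main}
Let $f$ satisfy \eqref{f} on a smooth bounded domain $\Omega\subset\R^N$, $N\ge1$.
There exist $C$ and $\lam_0$, depending only on $f$ and $\Omega$, such that for
every $\lam>\lam_0$ and every quenching point $a$,
$$
0\le T-\frac1{3\lam M}\le C\lam^{-1-\beta},\qquad
M^{1/3}-f(a)^{1/3}\le C\lam^{-\beta},\qquad\text{where }\beta=\frac\alpha{2+\alpha}.
$$
If $f$ attains its maximum inside $\Omega$, one may take $\beta=\alpha/2$.
\end{thm}

\begin{proof}
The estimate for $T$ is Lemma \ref{lemtime}. Let $a\in\bar D$ now denote the
rescaled quenching point. Since $1-F^{1/3}\le1-F$, it remains to prove that
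$1-F(a)\le C\eps$. Set
$$
Q=D\cap B(a,1),\qquad\xi=1-|x-a|^2,\qquad\eta=\frac{1-\sup_QF}{6N+1}\in[0,1).
$$
By \eqref{holder}, $1-F(a)\le(6N+1)\eta+\kappa$. In view of Lemma \ref{lemtime},
it is enough to show that
\begin{equation}\label{goal}
\eta\le C(S-1).
\end{equation}
We shall see that the gap at $a$ is at least $\eta^{1/3}$ at time $1$, and that
the source can remove only $C(S-1)^{1/3}$ of it afterwards.

For $0\le t<1$ consider
\begin{equation}\label{q}
V=q^{1/3},\qquad q=1-t+t\eta\xi^3 .
\end{equation}
From $q\ge t\eta\xi^3$ we get
$\frac23|\nabla q|^2/q\le6t\eta\xi|\nabla\xi|^2$, while
$\Delta q=6t\eta\xi|\nabla\xi|^2-6Nt\eta\xi^2$. Thus, in $Q$,
$$
3V^2HV=q_t-\Delta q+\frac{2|\nabla q|^2}{3q}
\le-1+\eta\xi^3+6Nt\eta\xi^2\le-1+(6N+1)\eta\le-F .
$$
We have $V\le1=v$ at $t=0$ and on $\partial Q\cap\partial D$. On the rest of
$\partial Q$ we have $V=(1-t)^{1/3}\le v$. By comparison,
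\begin{equation}\label{first}
v\ge V\ge(t\eta)^{1/3}\xi\quad\text{in }Q\times[0,1).
\end{equation}
If $S=1$, this forces $\eta=0$, and \eqref{goal} holds.

Suppose that $S>1$. For large $\lam$ we have $S\le\frac98$, so Lemmas \ref{lemJ}
and \ref{lemstart} give
\begin{equation}\label{source}
Hv\ge-\tfrac13\Lambda(S-t)^{-2/3},\qquad\Lambda=(8\tau)^{2/3},
\end{equation}
for $\frac12\le t<S$, with $\Lambda$ depending only on $N$. The function
$$
W=\eta^{1/3}\big(\xi-2N(t-1)\big)-\Lambda\big((S-1)^{1/3}-(S-t)^{1/3}\big)
$$
satisfies \eqref{source} with equality. At $t=1$ we have $W\le v$ by
\eqref{first}. For $t\ge1$ we have $W\le1$ everywhere, and $W\le0$ on
$\partial B(a,1)$. Hence $W\le v$ in $Q\times[1,S)$. Passing to the limit along a
sequence $(x_n,t_n)\to(a,S)$ on which $v\to0$, we obtain
$$
\eta^{1/3}\big(1-2N(S-1)\big)\le\Lambda(S-1)^{1/3}.
$$
For large $\lam$ we have $2N(S-1)\le\frac12$, so $\eta\le8\Lambda^3(S-1)$. This is
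\eqref{goal}.
\end{proof}

We end by showing that the compactness hypothesis of Theorem A is always
satisfied.

\begin{cor}\label{compact}
For every $\lam>\lam^*$ there is $\gamma>0$ such that $1-u\ge\gamma(T-t)^{1/3}$ in
$\bar\Omega\times[0,T)$. Moreover, $K$ is a compact subset of $\Omega$.
\end{cor}

\begin{proof}
By Theorem \ref{finite}, $S<\infty$. Fix $t_0\in(0,S)$ with $S-t_0\le\frac58$. At
time $t_0$ the set $\{v^3\le\frac34\}$ is compact in $D$, and $u_t>0$ on it. So
\eqref{start} holds for some $\tau\ge1$. The rate follows from \eqref{rate} and the
monotonicity of $u$ in $t$.

Now \eqref{source} holds on $[t_0,S)$ with this $\tau$. Choose $t_1\in[t_0,S)$ with
$\Lambda(S-t_1)^{1/3}\le\frac12$. Let $z$ solve $Hz=0$ for $t>t_1$, with
$z(\cdot,t_1)=u(\cdot,t_1)$ and $z=0$ on $\partial D$. By \eqref{source} and
comparison, $u\le z+\frac12$ on $D\times[t_1,S)$. Since $z$ is continuous on
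$\bar D\times[t_1,S]$, we have $u\le\frac34$ in a fixed neighborhood of
$\partial D$. Thus the closed set $K$ does not meet $\partial\Omega$.
\end{proof}

\end{document}
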